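\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal dependence on the density]
{Eigenvalues of the weighted Laplacian: the optimal dependence on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, El Soufi and Savo bounded the eigenvalues of the weighted Laplacian $L_\sigma$ on a compact $n$-manifold by means of the $L^{n/(n-2)}$ norm of the density $\sigma$. We first show that the exponent $n/(n-2)$ can be lowered to any $p>0$, keeping the power of $k$ in Weyl's law. The bound is explicit and its constant is asymptotically sharp as $p\to0$. We then show that nothing more can be deduced from the distribution of $\sigma$: for every density and every $k\ge2$, the best of these bounds is attained by a rearrangement of the density, up to a factor which depends only on the Riemannian manifold and is an absolute constant for large $k$. The upper bounds come from an operator inequality which also contains the theorem of Colbois, El Soufi and Savo, and they extend to Laplace type operators.
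\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question of how large a density can make the eigenvalues of a weighted Laplacian. Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$, possibly with smooth boundary. By a \emph{density} we mean a measurable function $\sigma$ lying between two positive constants. The weighted Laplacian
$$L_\sigma u=-\sigma^{-1}\dv(\sigma\nabla u)$$
is the self-adjoint operator on $L^2(\sigma dv_g)$ defined by the form $\int_M|\nabla u|^2\sigma\,dv_g$ on $H^1(M)$, so that the boundary condition, if any, is Neumann's. Its eigenvalues will be written
$$0=\lambda_1(L_\sigma)<\lambda_2(L_\sigma)\le\lambda_3(L_\sigma)\le\cdots .$$
We write $|A|$ for the Riemannian volume of a set $A$, $\|\cdot\|_p$ for the $L^p(dv_g)$ norm (a quasi-norm if $p<1$), and $\omega_n$ for the volume of the Euclidean unit ball; recall that $4/n\le\omega_n^{2/n}\le2\pi e/n$. The letters $c$ and $C$, without arguments, stand for positive absolute constants.

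\smallskip

We begin with what is known. For $\sigma=1$, Weyl's law gives $\lambda_k\sim4\pi^2(k/\omega_n|M|)^{2/n}$. Upper bounds of this order were found by Buser \cite{Buser} under a lower bound on the Ricci curvature, and by Korevaar \cite{Korevaar} in a conformal class (see also \cite{GNY,H1}). For general $\sigma$, Colbois, El Soufi and Savo \cite{CES} showed that an upper bound has to depend on the density, and proved that
\begin{equation}\label{ces}
\lambda_k(L_\sigma)\le C([g])\,\frac{\|\sigma\|_{\frac n{n-2}}}{\|\sigma\|_1}\,k^{2/n},
\end{equation}
where $[g]$ is the conformal class of $g$. When $n=2$ the exponent is $\infty$, and the constant is $C(\gamma+1)$ for an orientable surface of genus $\gamma$. They also checked that \eqref{ces} has the right order along a family of Gaussian densities. In $\R^n$, Bucur, Martinet and Oudet \cite{BMO} later extended Kr\"oger's inequality in the form
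\begin{equation}\label{bmo}
\lambda_k(L_\sigma)\le4\pi^2\left(\frac{(n+2)(k-1)}{2\omega_n}\,\frac{\|\sigma\|_\infty}{\|\sigma\|_1}\right)^{2/n}.
\end{equation}
Bounds involving derivatives of $\sigma$ can be found in \cite{H2}, and problems with two different weights are studied in \cite{CE,KP,Vinokurov}.

\smallskip

To compare such estimates, it is convenient to use the \emph{effective volumes}
$$V_p(\sigma)=\left(\frac{\|\sigma\|_1}{\|\sigma\|_p}\right)^{\frac p{p-1}},\qquad 0<p\le\infty,$$
defined by continuity at $p=1$ and $p=\infty$. Thus $\log V_p(\sigma)$ is the R\'enyi entropy of order $p$ of $\sigma/\|\sigma\|_1$, and the Shannon entropy if $p=1$. By Jensen's inequality, $V_p(\sigma)$ is nonincreasing in $p$ and is at most $|M|$. The right-hand sides of \eqref{ces} and \eqref{bmo} are of order $(k/V_p(\sigma))^{2/n}$, with $p=\frac n{n-2}$ and $p=\infty$ respectively. The smaller $p$ is, the better the dependence on $\sigma$. Our first result reaches the whole range of exponents.

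Throughout the paper we regard $M$ as a domain in a complete $n$-manifold $N$ without boundary (possibly $N=M$), and $\kappa\ge0$ is a number such that
$$\mathrm{Ric}_N\ge-(n-1)\kappa^2 .$$
This is no restriction, since $g$ can be extended to the double of $M$.

\begin{thm}\label{main}
For every density $\sigma$, every $k\ge1$ and every $p\in(0,\infty]$,
\begin{equation}\label{mainineq}
\sqrt{\lambda_k(L_\sigma)}\le c(p)\left[(n-1)\kappa+\left(\frac{n!\,\omega_n\,(k-1)}{V_p(\sigma)}\right)^{1/n}\right],
\end{equation}
where $c(p)=70$ if $p>\frac1{32}$, and $c(p)=\frac1{2p}\,p^{-\frac{13p}{1-p}}\le\frac3p$ if $p\le\frac1{32}$.
\end{thm}

The geometry enters only through a term which involves neither $k$ nor $\sigma$, and $(n!\,\omega_n)^{2/n}$ is of order $n$, like Weyl's constant. Moreover $c(p)\sim\frac1{2p}$ as $p\to0$, and we show in Section \ref{sharp} that this is optimal for every $n$ and every $k\ge2$. We do not determine the best constant for a fixed $p$; for instance, the one in \eqref{bmo} is smaller than ours.

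The gain over \eqref{ces} is unbounded. For $\sigma=1+\varepsilon^{-n}\one_{B(x,\varepsilon)}$, the right-hand side of \eqref{ces} grows like $\varepsilon^{-2}$, whereas that of \eqref{mainineq} with $p=\frac12$ stays bounded. One also obtains a bound which is only logarithmic in the density (Corollary \ref{log}).

\smallskip

One may ask whether some other norm of $\sigma$ would do still better. The answer is no. Call $\tilde\sigma$ a \emph{rearrangement} of $\sigma$ if $|\{\tilde\sigma>t\}|=|\{\sigma>t\}|$ for all $t$, and set
$$\lambda_k^*(\sigma)=\sup\{\lambda_k(L_{\tilde\sigma}):\ \tilde\sigma\text{ is a rearrangement of }\sigma\}.$$
By definition, this is the best upper bound for $\lambda_k(L_\sigma)$ on $(M,g)$ which depends only on the distribution of $\sigma$. We determine its size for every density, in terms of
$$\V(\sigma)=\sup_{0<p\le1/2}p^n\,V_p(\sigma).$$

\begin{thm}\label{optimal}
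There are absolute constants $c,C>0$ with the following property. For every $(M,g)$ there is an integer $k_0$ such that, for all $k\ge k_0$ and all densities $\sigma$,
\begin{equation}\label{twosided}
c\,n\left(\frac k{\V(\sigma)}\right)^{2/n}\le\lambda_k^*(\sigma)\le C\,n\left(\frac k{\V(\sigma)}\right)^{2/n}.
\end{equation}
For $2\le k<k_0$, the same holds with constants depending only on $(M,g)$.
\end{thm}

Unlike \eqref{ces}, these estimates depend on the metric and not only on its conformal class. This cannot be avoided for any $p<\frac n{n-2}$ (Proposition \ref{noconformal}). Nevertheless, \eqref{ces} and \eqref{mainineq} have a common source. We prove in Theorem \ref{balls} that the bottom of the spectrum of $L_\sigma$ can be lifted to $\lambda_k(L_\sigma)$ by a potential made of a curvature term and $k-1$ bumps, each of height $36n^2/R^2$ on a ball of some radius $R$. The pointwise size of this potential yields Theorem \ref{main}, and its integral yields the following.

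\begin{thm}\label{conformal}
For every density $\sigma$ and every $k\ge1$ there is a bounded function $W\ge0$ such that $L_\sigma+W\ge\lambda_k(L_\sigma)$ in the sense of quadratic forms, and

\smallskip\noindent
(I) $\|W\|_{n/2}\le C([g])\,k^{2/n}$;

\smallskip\noindent
(II) $\|W\|_1\le C(\gamma+k)$ if $M$ is an orientable surface of genus $\gamma$.
\end{thm}

Testing on the constant function gives $\lambda_k(L_\sigma)\|\sigma\|_1\le\|W\|_{n/2}\|\sigma\|_{\frac n{n-2}}$, which is \eqref{ces}. (For $\sigma=1$, the resulting additive dependence on the genus is due to Hassannezhad \cite{H1}.)

\smallskip

We do not use the annuli of Grigor'yan, Netrusov and Yau \cite{GNY}, on which \cite{CES} is based. Instead, we remove unstable balls in increasing order of size and apply the IMS localization formula at every scale. Several ideas are borrowed. The continuous partitions of unity follow Lieb \cite{Lieb}, and their energy is estimated by Cheng's argument \cite{Cheng}. Counting disjoint unstable regions at different scales is familiar in the theory of minimal hypersurfaces, see \cite{Song}. Theorem \ref{balls} is a quantitative relative of the fact that an operator of finite index becomes nonnegative after adding a compactly supported potential \cite{Devyver}; the closest quantitative result we know is the lower bound for the index in \cite{GNS}. From Theorem \ref{balls} we deduce that $\sigma dv_g$ is exponentially concentrated around $k-1$ points. For $k=2$ such concentration goes back to Gromov and Milman \cite{GM}, and other versions for higher eigenvalues appear in \cite{GH,BMO}.

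\smallskip

Theorems \ref{main} and \ref{conformal} are proved in Section \ref{upper}. In Section \ref{bundles} we apply the same argument to Laplace type operators, whose spectral gaps turn out to be controlled by the $L^1$ and $L^2$ norms of a first eigensection. Section \ref{lower} contains the lower bounds and the proof of Theorem \ref{optimal}.

\section{Upper bounds by localization and proofs of Theorems \ref{main} and \ref{conformal}}\label{upper}

In this section, distances and balls are those of $N$. Integrals are taken with respect to the Riemannian measure unless another measure is shown. Let $\sigma,h\in L^\infty(M)$ with $\sigma\ge0$, and consider the quadratic form
$$Q(u)=\int_M\big(|\nabla u|^2-hu^2\big)\sigma$$
on Lipschitz functions. Its \emph{index} is the largest dimension of a subspace on which it is negative definite. If $\sigma$ is a density and $h=\lambda_k(L_\sigma)$, the index is at most $k-1$.

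\begin{thm}\label{balls}
If $Q$ has index at most $m$, then there is a family of at most $m$ balls $B_j=B(x_j,R_j)$ such that the function
$$W=\frac{(n-1)^2\kappa^2}4+36\,n^2\max_j\frac{\one_{B_j}}{R_j^2}$$
satisfies $Q(u)+\int_MWu^2\sigma\ge0$ for every Lipschitz function $u$. The maximum over an empty family is $0$.
\end{thm}

We first construct a partition of unity at a single scale. Set
$$\Lambda(r)=\frac{(n-1)^2\kappa^2}4+\frac{5n^2}{2r^2},$$
and let $s(t)=\sinh(\kappa t)/\kappa$, with $s(t)=t$ if $\kappa=0$. Note that $t\le s(t)\le te^{\kappa t}$.

\begin{lemma}\label{partition}
For every $r>0$ there are Lipschitz functions $\chi_y$, $y\in N$, with $\chi_y=0$ outside $B(y,r)$, such that for all $x\in N$,
$$\int_N\chi_y(x)^2dy=1,\qquad\int_N\chi_y(x)\nabla\chi_y(x)\,dy=0,\qquad\int_N|\nabla\chi_y(x)|^2dy\le\Lambda(r).$$
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the first Dirichlet eigenvalue of the ball of radius $r$ in the simply connected space of curvature $-\kappa^2$. Let $\phi(t)\ge0$ be its radial eigenfunction, extended by $0$ for $t\ge r$. On $(0,r)$ we have $\phi'\le0$ and $\phi''+(n-1)\frac{s'}s\phi'=-\Lambda_0\phi$.

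Fix $x$, and let $J(t)$ be the volume density in polar coordinates along a geodesic from $x$. Before the cut point, $J'/J\le(n-1)s'/s$ by Bishop's inequality. If $b$ is the minimum of $r$ and the cut distance, then
$$\int_0^b\phi'^2J=(\phi\phi'J)(b)-\int_0^b\phi\Big(\phi''+\frac{J'}J\phi'\Big)J\le\Lambda_0\int_0^b\phi^2J.$$
Integrating over all directions gives $\int_N\phi'(d(x,y))^2dy\le\Lambda_0\int_N\phi(d(x,y))^2dy$.

The map $\Phi:N\to L^2(N)$, $\Phi(x)=\phi(d(x,\cdot))$, is locally Lipschitz and nowhere zero. It is differentiable by dominated convergence, since cut loci and spheres are null sets. Put $\chi_y(x)=\phi(d(x,y))/\|\Phi(x)\|$. The first identity is clear and the second is its derivative. The differential at $\Phi$ of the radial projection onto the unit sphere of $L^2(N)$ has norm $1/\|\Phi\|$, so that $\int_N|\nabla\chi_y(x)|^2dy\le\Lambda_0$.

It remains to see that $\Lambda_0\le\Lambda(r)$. For $w\in C_c^\infty(0,r)$, the test function $s^{-\frac{n-1}2}w$ gives
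$$\Lambda_0\int_0^rw^2\le\int_0^rw'^2+\left(\frac{(n-1)^2\kappa^2}4+\frac{(n-1)(n-3)}{4s^2}\right)w^2 .$$
The last fraction is at most $(n-2)^2/4t^2$. By Hardy's inequality we may let $w$ tend to $t(r-t)$ in $H^1_0(0,r)$. For this function, $\int w'^2=\int w^2/t^2=10r^{-2}\int w^2$. We conclude because $4+(n-2)^2\le n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Call a set $U\subset M$ \emph{stable} if $Q(u)\ge0$ for every Lipschitz function $u$ on $M$ vanishing outside $U$, and \emph{unstable} otherwise. Functions vanishing outside disjoint sets are $Q$-orthogonal. Hence a family of pairwise disjoint unstable sets has at most $m$ members.

Choose $r_0>0$ with $\Lambda(r_0)\ge\|h\|_\infty$, and let $r_i=2^ir_0$. We define sets $M=\Omega_0\supset\Omega_1\supset\cdots$ as follows. Start from $U=\Omega_i$. As long as there is a point $y\in N$ for which $U\cap B(y,r_{i+1})$ is unstable, replace $U$ by $U\setminus B(y,r_{i+1})$. The pieces removed during the whole construction are disjoint and unstable, so there are at most $m$ removals in total. Let $\Omega_{i+1}$ be the final set $U$, and let $S_i$ be the set of centres used at this step. Then $\sum_i\#S_i\le m$, and $\Omega_i\cap B(y,r_i)$ is stable for all $i\ge1$ and $y\in N$. In particular, $\Omega_I$ is stable for some large $I$.

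We claim that
\begin{equation}\label{onescale}
Q(u)\ge-\Lambda(r_i)\int_Mu^2\sigma\qquad\text{if $u=0$ outside $\Omega_i$.}
\end{equation}
For $i=0$ this follows from the choice of $r_0$. For $i\ge1$, Lemma \ref{partition} with $r=r_i$ gives
$$0\le\int_NQ(\chi_yu)\,dy\le Q(u)+\Lambda(r_i)\int_Mu^2\sigma.$$

Let $\theta_i$ be equal to $\pi/2$ where $d(\cdot,S_i)\le2r_i$, to $0$ where $d(\cdot,S_i)\ge3r_i$, and affine in $d(\cdot,S_i)$ in between; if $S_i=\emptyset$, let $\theta_i=0$. Given $u$, define $u_0=u$ and $u_{i+1}=u_i\cos\theta_i$. Then $u_i$ vanishes outside $\Omega_i$, and
$$Q(u_i)=Q(u_{i+1})+Q(u_i\sin\theta_i)-\int_M|\nabla\theta_i|^2u_i^2\,\sigma .$$
We sum over $i<I$ and use \eqref{onescale} and $Q(u_I)\ge0$ to get
\begin{equation}\label{sum}
Q(u)\ge-\int_M\sum_{i<I}\big(\Lambda(r_i)\sin^2\theta_i+|\nabla\theta_i|^2\big)u_i^2\,\sigma .
\end{equation}
At almost every $x$, only the indices with $d(x,S_i)<3r_i$ contribute. If there are any, let $l$ be the smallest. We have $\sum_iu_i^2\sin^2\theta_i\le u^2$ and $\sum_{i\ge l}|\nabla\theta_i|^2\le\pi^2/3r_l^2$. The sum in \eqref{sum} is therefore at most
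$$\Big(\Lambda(r_l)+\frac{\pi^2}{3r_l^2}\Big)u^2\le\Big(\frac{(n-1)^2\kappa^2}4+\frac{36n^2}{(3r_l)^2}\Big)u^2 .$$
The theorem follows, with the balls $B(y,3r_i)$, $y\in S_i$, $i<I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
Fix a metric $g_0$ in the conformal class, write $g=e^{2\varphi}g_0$, and let $N$ and $\kappa$ refer to $g_0$. We have
$$\int_M\big(|\nabla u|_g^2-\lambda_ku^2\big)\sigma\,dv_g=\int_M\big(|\nabla u|_{g_0}^2-\lambda_ke^{2\varphi}u^2\big)\sigma e^{(n-2)\varphi}dv_{g_0},$$
where $\lambda_k=\lambda_k(L_\sigma)$. Let $W_0$ be the potential given by Theorem \ref{balls} for the right-hand side, with $m=k-1$. Then $W=e^{-2\varphi}W_0$ satisfies $L_\sigma+W\ge\lambda_k$, and its $L^{n/2}(dv_g)$ norm is the $L^{n/2}(dv_{g_0})$ norm of $W_0$. The balls with $\kappa R_j>1$ contribute at most $36n^2\kappa^2$ to $W_0$. The others have $g_0$-volume at most $e^n\omega_nR_j^n$. Hence
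$$\|W\|_{n/2}\le37n^2\kappa^2|M|_{g_0}^{2/n}+36e^2n^2\big(\omega_n(k-1)\big)^{2/n},$$
which proves (I). For (II), extend $g$ to the closed surface $N$ obtained by filling the boundary circles with disks, and take for $g_0$ a conformal metric of constant curvature on $N$. By the Gauss--Bonnet formula we may take $\kappa^2|M|_{g_0}\le4\pi\gamma$.
\end{proof}

The next statement is the concentration property mentioned in the introduction.

\begin{prop}\label{concentration}
Let $\sigma\ge0$ be bounded, with $\int_M\sigma=1$. Suppose that $Q$ has index at most $k-1$ for the constant $h=\frac{(n-1)^2\kappa^2}4+\xi^2$, where $\xi>0$. Then there is a nonempty set $S\subset N$ of at most $k-1$ points such that
$$\int_Me^{2\beta\xi\,d(\cdot,S)}\sigma\le(1-\beta)^{-13n}\qquad\text{for all }\beta\in[0,1).$$
\end{prop}

\begin{proof}
Let $S$ be the set of centres given by Theorem \ref{balls}. Taking $u=1$ shows that $S\ne\emptyset$. Since $\one_{B_j}/R_j^2\le d(\cdot,S)^{-2}$, we have the Hardy type inequality
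\begin{equation}\label{hardy}
\xi^2\int_Mu^2\sigma\le\int_M\Big(|\nabla u|^2+\frac{36n^2}{d(\cdot,S)^2}\,u^2\Big)\sigma .
\end{equation}
Put $t=\xi\,d(\cdot,S)$ and $Z(\beta)=\int_Me^{2\beta t}\sigma$. Let $Y$ be the $L^2$ norm of $t$ for the probability measure $Z(\beta)^{-1}e^{2\beta t}\sigma\,dv_g$. With $u=te^{\beta t}$, inequality \eqref{hardy} and the triangle inequality give $Y^2\le(1+\beta Y)^2+36n^2$. Thus $Y\le(6n+1)/(1-\beta)$, and
$$\frac{Z'(\beta)}{Z(\beta)}\le2Y\le\frac{13n}{1-\beta}.$$
Since $Z(0)=1$, it remains to integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $V_p$ is nonincreasing in $p$ and $c(\frac1{32})=16\cdot2^{65/31}<70$, we may assume that $p\le\frac1{32}$. We may also assume that $\int_M\sigma=1$ and that $\lambda_k(L_\sigma)=\frac{(n-1)^2\kappa^2}4+\xi^2$ with $\xi>0$, the inequality being obvious otherwise. Set $q=p/(1-p)$, and apply Proposition \ref{concentration} with $\beta=1-p$. Writing $d=d(\cdot,S)$, H\"older's inequality gives
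$$V_p(\sigma)=\Big(\int_M\sigma^p\Big)^{\frac1{1-p}}\le\Big(\int_Me^{2(1-p)\xi d}\sigma\Big)^q\int_Me^{-2p\xi d}\le p^{-13nq}\int_Me^{-2p\xi d}.$$
If $2p\xi>(n-1)\kappa$, then by Bishop's inequality
$$\int_Me^{-2p\xi d}\le(k-1)\,n\omega_n\int_0^\infty e^{-2p\xi r}\,(re^{\kappa r})^{n-1}dr=\frac{n!\,\omega_n(k-1)}{(2p\xi-(n-1)\kappa)^n}.$$
So, in all cases,
$$2p\xi\le(n-1)\kappa+p^{-13q}\left(\frac{n!\,\omega_n(k-1)}{V_p(\sigma)}\right)^{1/n}.$$
Finally, $\sqrt{\lambda_k(L_\sigma)}\le\xi+\frac{(n-1)\kappa}2$ and $1+p\le p^{-13q}$. This proves \eqref{mainineq}.
\end{proof}

By letting $p$ depend on $\sigma$, we obtain a bound in terms of the ordinary volume.

\begin{cor}\label{log}
Let $\delta\ge0$ be the logarithm of the ratio between the arithmetic and the geometric mean of $\sigma$ over $M$. Then, for all $k\ge1$,
$$\lambda_k(L_\sigma)\le C\Big(1+\frac\delta n\Big)^2\left(n^2\kappa^2+n\Big(\frac k{|M|}\Big)^{2/n}\right).$$
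\end{cor}

\begin{proof}
For $p<1$, Jensen's inequality gives $V_p(\sigma)\ge|M|e^{-p\delta/(1-p)}$. For $p=(2+\delta/n)^{-1}$ this is at least $e^{-n}|M|$, while $c(p)\le35/p$.
\end{proof}

\section{Sharpness of the constant for small exponents}\label{sharp}

The following examples show that the factor $\frac1{2p}$ in Theorem \ref{main} is the correct one.

\begin{prop}
Fix $n\ge2$ and $k\ge2$. Let $c_*(p)$ be the smallest constant for which \eqref{mainineq} holds, with $\kappa=0$, for all densities on all flat $n$-tori. Then $2p\,c_*(p)\to1$ as $p\to0$.
\end{prop}

\begin{proof}
By Theorem \ref{main}, only a lower bound is needed. Fix $\eta>0$. Let $K=[-R,R]^n$ with $R>1$, let $B$ be the unit ball, and let $r=|x|$. Set $\sigma=a$ on $B$ and $\sigma=r^{1-n}e^{-2r}$ on $K\setminus B$, where $a$ is a constant to be chosen.

If $v=e^rw$ vanishes at $r=1$, then
$$\int_1^bv'^2e^{-2r}dr=\int_1^b(w'^2+w^2)\,dr+w(b)^2\ge\int_1^bv^2e^{-2r}dr .$$
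Let $u$ be smooth on $K$. On each ray, we apply this to $v=u-u|_{r=1}$, and obtain
$$\int_{K\setminus B}u^2\sigma\le(1+\eta)\int_{K\setminus B}|\nabla u|^2\sigma+(1+\eta^{-1})\int_{\partial B}u^2 .$$
Suppose that $\int_Bu=0$. Then $\int_{\partial B}u^2\le C(n)\int_B|\nabla u|^2$. Also $\int_Bu^2\le\int_B|\nabla u|^2$, since the first positive Neumann eigenvalue of $B$ exceeds $1$. For $a=C(n)(1+\eta)/\eta^2$, it follows that
$$\int_Ku^2\sigma\le(1+\eta)\int_K|\nabla u|^2\sigma .$$
On a flat torus made of $k-1$ copies of $(K,\sigma)$, we therefore have $\lambda_k(L_\sigma)\ge(1+\eta)^{-1}$, and
$$V_p(\sigma)=(k-1)\Big(\int_K\sigma^p\Big)^{\frac1{1-p}}\Big(\int_K\sigma\Big)^{-\frac p{1-p}}.$$
Here $\int_K\sigma$ is bounded independently of $R$, and, as $p\to0$,
$$\lim_{R\to\infty}\int_K\sigma^p\ge n\omega_n\int_1^\infty r^{(n-1)(1-p)}e^{-2pr}dr=(1+o(1))\frac{n!\,\omega_n}{(2p)^n}.$$
Hence $\liminf_{p\to0}2p\,c_*(p)\ge(1+\eta)^{-1/2}$, and $\eta$ is arbitrary.
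\end{proof}

The coefficient of the curvature term is asymptotically sharp too. For small $p$, let $(n-1)\kappa=2p/(1-p)$, and repeat the construction on the ball of radius $R$ in the space of curvature $-\kappa^2$, with $s(r)^{1-n}e^{-2r}$ in place of $r^{1-n}e^{-2r}$. We still have $\lambda_2(L_\sigma)\ge(1+\eta)^{-1}$, but now $V_p(\sigma)\to\infty$ as $R\to\infty$. So the coefficient of $(n-1)\kappa$ in \eqref{mainineq} cannot be less than $(1-p)/2p$.

\section{Spectral gaps of Laplace type operators}\label{bundles}

In this section $M$ is closed. Let $H=D^*D+T$, where $D$ is a metric connection on a Riemannian vector bundle over $M$ and $T$ is a smooth symmetric endomorphism. In \cite[Theorem 4.1]{CES}, the gap $\lambda_k(H)-\lambda_1(H)$ is estimated through the $L^{\frac{2n}{n-2}}$ norm of a normalized first eigensection. Here again, the exponent can be taken arbitrarily small.

\begin{thm}
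Let $\psi$ be a first eigensection of $H$. For all $k\ge1$ and $p\in(0,\infty]$,
$$\sqrt{\lambda_k(H)-\lambda_1(H)}\le c(p)\left[(n-1)\kappa+\left(\frac{n!\,\omega_n(k-1)}{V_p(|\psi|^2)}\right)^{1/n}\right].$$
In particular, for $p=\frac12$,
$$\lambda_k(H)-\lambda_1(H)\le Cn^2\kappa^2+Cn\left(\frac{\|\psi\|_2}{\|\psi\|_1}\right)^{4/n}k^{2/n}.$$
\end{thm}

\begin{proof}
We use the ground state substitution, as in \cite{CES}. If $\mathcal Q$ is the quadratic form of $H$ and $u$ is a Lipschitz function, then pairing $H\psi=\lambda_1(H)\psi$ with $u^2\psi$ gives
$$\mathcal Q(u\psi)-\lambda_k(H)\|u\psi\|_2^2=\int_M\Big(|\nabla u|^2-\big(\lambda_k(H)-\lambda_1(H)\big)u^2\Big)|\psi|^2 .$$
The right-hand side thus has index at most $k-1$. The proof of Theorem \ref{main} used nothing else, and Proposition \ref{concentration} allows $\sigma=|\psi|^2$ to vanish.
\end{proof}

\section{Lower bounds for rearranged densities and in a conformal class}\label{lower}

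The goal of this section is Theorem \ref{optimal}. We first show that a fine mixture of the values of $\sigma$ can imitate its local average. We then exhibit model densities with large eigenvalues, and finally show that $\sigma$ can be mixed so as to imitate one of them.

\subsection{Mixing the values of a density}

Given densities $a$ and $b$, let $\mu_k(a,b)$ be the $k$-th min-max value of the quotient $\int_M|\nabla u|^2a\,/\int_Mu^2b$ on $H^1(M)$. We need a standard semicontinuity property.

\begin{lemma}\label{lsc}
Let $a_j,b_j,a,b$ be densities, the $a_j$ having a common positive lower bound. Assume that, whenever $u_j\to u$ weakly in $H^1(M)$,
$$\liminf\int_M|\nabla u_j|^2a_j\ge\int_M|\nabla u|^2a\qquad\text{and}\qquad\int_Mu_j^2b_j\to\int_Mu^2b .$$
Then $\liminf\mu_k(a_j,b_j)\ge\mu_k(a,b)$ for every $k$.
\end{lemma}

\begin{proof}
Consider a subsequence along which $\mu_k(a_j,b_j)$ has a finite limit $\mu$. The first $k$ eigenfunctions, taken orthonormal in $L^2(b_jdv_g)$, have gradients bounded in $L^2$. They are bounded in $H^1$: otherwise, after division by the $H^1$ norm, a subsequence would converge to a nonzero constant while its $L^2(b_jdv_g)$ norm tends to $0$. By polarization, their weak limits along a subsequence are orthonormal in $L^2(b\,dv_g)$. On the span of these limits, the quotient associated with $(a,b)$ is at most $\mu$.
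\end{proof}

The next lemma uses two crossed laminates, a classical device in homogenization (see \cite{JKO}).

\begin{lemma}\label{mixing}
Let $\sigma$ be a density, and let $(P_x)_{x\in M}$ be a measurable family of probability measures on $\R$ such that $\int_MP_x\,dv_g(x)$ is the image of $dv_g$ under $\sigma$. Assume that the mean of $P_x$ lies between $\tau(x)/2$ and $2\tau(x)$ for almost every $x$, where $\tau$ is continuous and positive. Then, for every $k$,
$$\lambda_k^*(\sigma)\ge\tfrac1{128}\,\lambda_k(L_\tau).$$
\end{lemma}

\begin{proof}
Near each interior point there are coordinates in which $dv_g=dx$ and $\frac12|dx|^2\le g\le2|dx|^2$: take normal coordinates and replace $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1$. Up to a null set, $M$ is therefore a countable disjoint union of open cubes $K$ in such coordinates, on each of which $\sup\tau\le2\inf\tau$. Let $P_K$ be the average of $P_x$ over $K$, let $b_K$ be its mean, and let $b$ be the function equal to $b_K$ on $K$. Then $\tau/4\le b\le4\tau$, so that $\lambda_k(L_b)\ge\lambda_k(L_\tau)/16$.

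Let $F_K$ be a nondecreasing function on $(0,1)$ with distribution $P_K$. Given $j\ge1$, write $K=(0,\ell)^n$, let $t_i$ be the fractional part of $jx_i/\ell$ for $i=1,2$, and set
$$\sigma_j=F_K\big(\max(t_1,t_2)^2\big)\quad\text{on }K .$$
Since $\max(t_1,t_2)^2$ is uniformly distributed, $\sigma_j$ has distribution $P_K$ on $K$. Thus $\sigma_j$ is a rearrangement of $\sigma$. By periodicity, $\sigma_j\to b$ weakly-$*$ in $L^\infty(M)$.

Let $u_j\to u$ weakly in $H^1$, hence strongly in $L^2$. Then $\int u_j^2\sigma_j\to\int u^2b$. Fix $K$ and a direction $l$, and choose $i\in\{1,2\}$ with $i\ne l$. The function $G_j=F_K(t_i^2)$ is at most $\sigma_j$ and does not depend on $x_l$. It converges weakly-$*$ to the constant $a_K=\int_0^1F_K(t^2)\,dt\ge b_K/2$. For $\varphi\in C_c^\infty(K)$,
\begin{align*}
\int_K(\partial_lu_j)^2\sigma_j&\ge\int_K(2\varphi\,\partial_lu_j-\varphi^2)G_j\\
&=-\int_K(2u_j\partial_l\varphi+\varphi^2)G_j\ \longrightarrow\ a_K\int_K(2\varphi\,\partial_lu-\varphi^2).
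\end{align*}
The supremum of the limit over $\varphi$ is $a_K\int_K(\partial_lu)^2$. We sum over $l$ and $K$, use Fatou's lemma, and compare $g$ with $|dx|^2$ on both sides. This gives
$$\liminf\int_M|\nabla u_j|^2\sigma_j\ge\frac18\int_M|\nabla u|^2b .$$
By Lemma \ref{lsc}, $\liminf\lambda_k(L_{\sigma_j})\ge\lambda_k(L_b)/8$.
\end{proof}

\subsection{Model densities}

If $M$ is closed, put $g'=g$. Otherwise, fix a metric $g'$ which is a product near $\partial M$, and so close to $g$ in $C^0$ that the two metrics, and also their volume elements, differ by a factor at most $2$. For a set $S\subset M$ of $m$ points, let $d$ be the $g'$-distance to $S$ in $M$. Its level sets have measure zero. For $\rho>0$, define
$$\tau_\rho=e^{-f},\qquad f=16n\Big(\sqrt{1+d^2/\rho^2}-1\Big).$$

\begin{lemma}\label{model}
There are an absolute constant $C_0$ and a number $\rho_0=\rho_0(M,g)>0$ such that the following hold for all $\rho\le\rho_0$.

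\smallskip\noindent
a) For every $S$ and every $k>C_0^nm$, one has $\lambda_k(L_{\tau_\rho})\ge n^2/\rho^2$.

\smallskip\noindent
b) If $S$ is a single point, lying on $\partial M$ when $\partial M\ne\emptyset$, then $\lambda_2(L_{\tau_\rho})\ge c(M,g)/\rho^2$.
\end{lemma}

\begin{proof}
Assume first that $M$ is closed. Put $\alpha=16n/\rho$ and $E=\{d<\rho\}$, and take $\rho_0$ with $\kappa\rho_0\le1$. If $m=1$, the Laplacian comparison theorem gives $\dv\nabla(d^2/2)\le n+(n-1)\kappa d$ in the sense of distributions. As $f$ is a concave increasing function of $d^2/2$,
$$\dv\nabla f\le\alpha\,\frac{n+(n-1)\kappa d}{\sqrt{\rho^2+d^2}}\le\frac{2n\alpha}\rho=\frac{\alpha^2}8 .$$
The inequality $\dv\nabla f\le\alpha^2/8$ is preserved under taking minima, so it holds for every $S$. Moreover, $|\nabla f|^2\ge\alpha^2/2$ almost everywhere outside $E$. With $w=u\sqrt{\tau_\rho}$, we get
\begin{equation}\label{ground}
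\begin{aligned}
\int_M|\nabla u|^2\tau_\rho&=\int_M|\nabla w|^2+\tfrac14|\nabla f|^2w^2+\tfrac12\langle\nabla f,\nabla w^2\rangle\\
&\ge\int_M|\nabla w|^2+\frac{\alpha^2}{16}\int_Mw^2-\frac{\alpha^2}8\int_Ew^2 .
\end{aligned}
\end{equation}

a) Suppose that $\lambda_k(L_{\tau_\rho})\le\alpha^2/32=8n^2/\rho^2$. Applying \eqref{ground} to the first $k$ eigenfunctions, we find $w_1,\dots,w_k$, orthonormal in $L^2(dv_g)$, with $\|w_i\|_{L^2(E)}\ge\frac12$ and $\|\nabla w_i\|_2^2\le\alpha^2/8$. Let $\Pi$ be the spectral projection of the Laplacian $\Delta_g$ onto $[0,2\alpha^2]$. Then $\|w_i-\Pi w_i\|_2\le\frac14$, and so $\|\Pi w_i\|_{L^2(E)}\ge\frac14$. If $p_t$ denotes the heat kernel of $\Delta_g$, Bessel's inequality gives
$$\frac k{16}\le\int_E\Pi(x,x)\,dv_g\le e^{2\alpha^2t}\int_Ep_t(x,x)\,dv_g .$$
Take $t=n/\alpha^2=\rho^2/256n$. For small $\rho_0$ we have $p_t(x,x)\le2(4\pi t)^{-n/2}$ and $|E|\le2m\omega_n\rho^n$. Therefore
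$$k\le64\,e^{2n}\,\omega_n(64n/\pi)^{n/2}\,m\le C^nm .$$
For larger $k$, we conclude that $\lambda_k(L_{\tau_\rho})>8n^2/\rho^2$.

b) Now $E$ is a small geodesic ball, on which $e^{-16n}\le\tau_\rho\le1$. If $\int_Eu=0$, the Poincar\'e inequality on $E$ gives $\int_Ew^2\le C(M,g)\rho^2\int_M|\nabla u|^2\tau_\rho$. By \eqref{ground}, the Rayleigh quotient is at least $c(M,g)/\rho^2$ on this hyperplane.

If $\partial M\ne\emptyset$, apply the above to the double of $(M,g')$, which is smooth, and to the union of $S$ and its mirror image. This union has at most $2m$ points, and only one in case b). The Neumann eigenvalues of $(M,g',\tau_\rho)$ form a subsequence of the eigenvalues of the double. Going back from $g'$ to $g$ costs a factor at most $8$.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

For $p\le\frac12$ we have $c(p)\le35/p$ and $V_p(\sigma)\le|M|$. Since $V_p$ is invariant under rearrangement, optimizing \eqref{mainineq} over $p$ gives
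$$\sqrt{\lambda_k^*(\sigma)}\le C\Big(\sqrt n+n\kappa\big(|M|/k\big)^{1/n}\Big)\left(\frac k{\V(\sigma)}\right)^{1/n}.$$
This proves the upper bounds.

For the lower bounds, normalize $\int_M\sigma=1$. Let $\sigma^*$ be the nonincreasing function on $(0,|M|)$ with the same distribution as $\sigma$, and put $v_0=(2e)^n\V(\sigma)$. We claim that
\begin{equation}\label{tail}
\max\Big(v\sigma^*(v),\ \int_v^{|M|}\sigma^*\Big)\le\exp\big(-n(v/v_0)^{1/n}\big)\qquad\text{for }v_0\le v<|M| .
\end{equation}
Indeed, for $p<1$ we have $v\sigma^*(v)^p\le\int_M\sigma^p=V_p(\sigma)^{1-p}$ and $\int_v^{|M|}\sigma^*\le\sigma^*(v)^{1-p}\int_M\sigma^p$. So both quantities in \eqref{tail} are at most $(V_p(\sigma)/v)^{(1-p)/p}$. For $p=\frac12(v_0/v)^{1/n}$ we have $V_p(\sigma)\le p^{-n}\V(\sigma)=e^{-n}v$ and $(1-p)/p\ge(v/v_0)^{1/n}$, which proves the claim.

\smallskip

Next we choose, independently of $\sigma$, a set $S$ of $m$ points and a number $A\ge1$ such that
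\begin{equation}\label{growth}
m\omega_n(r/A)^n\le|\{d<r\}|\le m\omega_n(Ar)^n\qquad\text{for }0<r\le r_{\max}:=\max_Md .
\end{equation}
The upper estimate then holds for all $r>0$.

For large $k$, let $m$ be the largest integer with $C_0^nm<k$. Pick the points one by one, each as far as possible from the preceding ones. Their mutual distances are at least $r_{\max}$, so $r_{\max}\to0$ as $k\to\infty$, and the balls of radius $r/2$ around them are disjoint for $r\le r_{\max}$. A small $g'$-ball of radius $r$ has volume between $\omega_nr^n/8$ and $4\omega_nr^n$. We can therefore fix $k_0=k_0(M,g)$ such that, for $k\ge k_0$, \eqref{growth} holds with an absolute constant $A$, and moreover $k\le2C_0^nm$, $r_{\max}\le\rho_0$ and, by Weyl's law,
\begin{equation}\label{weyl}
\lambda_k(\Delta_g)\ge c\,n\,(k/|M|)^{2/n}.
\end{equation}

For $2\le k<k_0$, take a single point as in Lemma \ref{model} b). Then \eqref{growth} holds with $A=A(M,g)$.

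In both situations, put
$$B=16e^{16}A^2,\qquad v_1=B^nv_0=(2eB)^n\,\V(\sigma),\qquad\rho_1=\min(\rho_0,r_{\max}).$$

\smallskip\noindent
\emph{First case: $\int_M\tau_{\rho_1}\le v_1$.} Then $v_1\ge e^{-16n}|\{d<\rho_1\}|$. This gives $\V(\sigma)\ge c^n|M|$ if $k\ge k_0$, and $\V(\sigma)\ge c(M,g)$ if $k<k_0$. Lemma \ref{mixing}, with $P_x$ independent of $x$, shows that $\lambda_k^*(\sigma)\ge\lambda_k(\Delta_g)/128$. We conclude by \eqref{weyl} if $k\ge k_0$, and by $\lambda_2(\Delta_g)>0$ otherwise.

\smallskip\noindent
\emph{Second case: $\int_M\tau_{\rho_1}>v_1$.} Then $v_1<|M|$. As $\int_M\tau_\rho$ is continuous in $\rho$ and tends to $0$ with $\rho$, there is $\rho<\rho_1$ such that $\tau=\tau_\rho$ satisfies $\int_M\tau=v_1$. From \eqref{growth} and
$$16n(d/\rho-1)\le f\le16n\,d/\rho$$
we obtain
\begin{equation}\label{rho}
m\omega_n\Big(\frac\rho{e^{16}A}\Big)^n\le v_1\le e^{16n}\,m\omega_nA^n\,n!\Big(\frac\rho{16n}\Big)^n\le m\omega_n(e^{16}A\rho)^n .
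\end{equation}

We shall spread the largest values of $\sigma$ with local volume fraction $\tau$, and place the other values in decreasing order as $d$ increases. Define
$$v(x)=v_1+\int_{\{d<d(x)\}}(1-\tau).$$
Since the level sets of $d$ are null, the image of the measure $(1-\tau)\,dv_g$ under $x\mapsto v(x)$ is the Lebesgue measure on $(v_1,|M|)$. Let $P$ be the image under $\sigma^*$ of the uniform probability measure on $(0,v_1)$, and set
$$P_x=\tau(x)P+(1-\tau(x))\,\delta_{\sigma^*(v(x))}.$$
Then $\int_MP_x\,dv_g$ is the image of $dv_g$ under $\sigma$.

Let us estimate the mean of $P_x$. Since $\int_M\tau=v_1$, we have $v(x)\ge|\{d<d(x)\}|$. By \eqref{growth} and \eqref{rho},
$$n\Big(\frac{v(x)}{v_0}\Big)^{1/n}=nB\Big(\frac{v(x)}{v_1}\Big)^{1/n}\ge\frac{nB\,d(x)}{e^{16}A^2\rho}=\frac{16n\,d(x)}\rho\ge f(x).$$
As $v(x)\ge v_1\ge v_0$, \eqref{tail} gives $\sigma^*(v(x))\le\tau(x)/v_1$. It also gives $\int_0^{v_1}\sigma^*\ge\frac12$, so the mean of $P$ lies between $1/2v_1$ and $1/v_1$. Hence the mean of $P_x$ lies between $\tau(x)/2v_1$ and $2\tau(x)/v_1$. Lemma \ref{mixing}, applied to $\tau/v_1$, yields $\lambda_k^*(\sigma)\ge\lambda_k(L_\tau)/128$.

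If $k\ge k_0$, then $A$ and $B$ are absolute constants, and Lemma \ref{model} a) and \eqref{rho} give
$$\lambda_k^*(\sigma)\ge\frac{c\,n^2}{\rho^2}\ge c\,n^2\Big(\frac{m\omega_n}{v_1}\Big)^{2/n}\ge c\,n\Big(\frac k{\V(\sigma)}\Big)^{2/n}.$$
If $2\le k<k_0$, Lemma \ref{model} b) and \eqref{rho} give $\lambda_k^*(\sigma)\ge c(M,g)\V(\sigma)^{-2/n}$. The proof is complete. \qed

\subsection{Conformal deformations}

We finish by showing that, below the exponent used in \cite{CES}, the constant cannot depend on the conformal class alone.

\begin{prop}\label{noconformal}
Let $0<p<\frac n{n-2}$ (any finite $p>0$ if $n=2$). For every $(M,g_0)$, the quantity $\lambda_2(L_\sigma)V_p(\sigma)^{2/n}$, computed with the metric $g$, is unbounded as $g$ ranges over $[g_0]$ and $\sigma$ over smooth densities.
\end{prop}

\begin{proof}
We may assume that $p>1$ and that $g_0$ has volume $1$. Fix $\varepsilon\in(0,1)$ and $j\ge2$. Divide $M$ into small cells. In each cell, place a smooth nonnegative bump of height at most $2j$, whose integral is the volume of the cell and whose support fills at most a fraction $1/j$ of it. As the mesh tends to $0$, the sum $\beta_j$ of the bumps tends to $1$ weakly-$*$. The set $\{u^2:\|u\|_{H^1}\le1\}$ is relatively compact in $L^1$, so we can choose the mesh such that
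$$\Big|\int_M(\beta_j-1)u^2dv_{g_0}\Big|\le\frac1j\|u\|_{H^1}^2\qquad\text{for all }u\in H^1(M).$$
Let $b_j=\beta_j+1/j$. Let $a_j:M\to[\varepsilon,1]$ be smooth, equal to $\varepsilon$ on the support of $\beta_j$ and to $1$ outside a set of volume at most $2/j$. For
$$g_j=\frac{b_j}{a_j}\,g_0,\qquad\sigma_j=a_j^{n/2}\,b_j^{1-n/2},$$
the eigenvalue $\lambda_2(L_{\sigma_j})$ of $(M,g_j,\sigma_j)$ is the number $\mu_2(a_j,b_j)$ of $(M,g_0)$. If $u_j\to u$ weakly in $H^1$, then $\sqrt{a_j}\,\nabla u_j\to\nabla u$ weakly in $L^2$. Lemma \ref{lsc} thus applies with $a=b=1$, and gives $\liminf\lambda_2(L_{\sigma_j})\ge\lambda_2(\Delta_{g_0})$.

On the other hand, $\int_M\sigma_j\,dv_{g_j}=1+1/j$. With $\vartheta=1-\frac{(p-1)(n-2)}2\in(0,1]$, Jensen's inequality gives
$$\int_M\sigma_j^p\,dv_{g_j}=\int_Ma_j^{\frac{n(p-1)}2}b_j^\vartheta\,dv_{g_0}\le\varepsilon^{\frac{n(p-1)}2}(1+1/j)^\vartheta+j^{-\vartheta}.$$
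Hence $\liminf V_p(\sigma_j)^{2/n}\ge1/\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMO} D. Bucur, E. Martinet and E. Oudet, \emph{Maximization of Neumann eigenvalues}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2204.11472.

\bibitem{Buser} P. Buser, \emph{Beispiele f\"ur $\lambda_1$ auf kompakten Mannigfaltigkeiten}, Math. Z. 165 (1979), 107--133.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{CE} B. Colbois and A. El Soufi, \emph{Spectrum of the Laplacian with weights}, Ann. Global Anal. Geom. 55 (2019), 149--180.

\bibitem{CES} B. Colbois, A. El Soufi and A. Savo, \emph{Eigenvalues of the Laplacian on a compact manifold with density}, Comm. Anal. Geom. 23 (2015), 639--670; arXiv:1310.1490.

\bibitem{Devyver} B. Devyver, \emph{On the finiteness of the Morse index for Schr\"odinger operators}, arXiv:1011.3390.

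\bibitem{GH} N. Gozlan and R. Herry, \emph{Multiple sets exponential concentration and higher order eigenvalues}, arXiv:1804.06133.

\bibitem{GNS} A. Grigor'yan, N. Nadirashvili and Y. Sire, \emph{A lower bound for the number of negative eigenvalues of Schr\"odinger operators}, J. Differential Geom. 102 (2016), 395--404.

\bibitem{GNY} A. Grigor'yan, Yu. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX (2004), 147--218.

\bibitem{GM} M. Gromov and V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.

\bibitem{H1} A. Hassannezhad, \emph{Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem}, J. Funct. Anal. 261 (2011), 3419--3436.

\bibitem{H2} A. Hassannezhad, \emph{Eigenvalues of perturbed Laplace operators on compact manifolds}, arXiv:1210.7713.

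\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem{Korevaar} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993), 73--93.

\bibitem{KP} S. Kouzayha and L. P\'etiard, \emph{Eigenvalues of the Laplacian with density}, arXiv:1908.05051.

\bibitem{Lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{Song} A. Song, \emph{Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces}, Duke Math. J. 172 (2023).

\bibitem{Vinokurov} D. Vinokurov, \emph{Eigenvalue optimization in higher dimensions and $p$-harmonic maps}, arXiv:2601.17896.

\end{thebibliography}
\end{document}
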